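\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notn}{Notation}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\one}{\mathbf 1}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\sm}{\setminus}

\begin{document}
\title{Packing Hypergraph Perfect Matchings Online}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kahn proved that w.h.p.\ the random $k$-uniform hypergraph process has a perfect matching as soon as it has no isolated vertex. We ask whether its edges can be colored online with $\s$ colors so that every color has a perfect matching as soon as the minimum degree is $\s$. For $k=3$ we show that this is possible for every polylogarithmic $\s$. For $k\ge4$ there is a transition from possible to impossible at $\s=(\log n)^{(k-1)/(k-3)+o(1)}$. For polylogarithmic $\s$ beyond the transition, the number of edges needed is $(\s+\s^{(k-2)/(k-1)+o(1)})n/k$.
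\end{abstract}
AMS Classification Codes: 05C80, 05C65, 05C70, 68W27.

\section{Introduction}
Fix $k\ge3$ and let $n$ be a multiple of $k$. The \emph{random $k$-graph process} presents the $k$-subsets of $[n]$ in a uniformly random order. Let $\tau_\s$ be the first step at which the minimum degree is $\s$.

Shamir's problem asks when this process acquires a perfect matching. Hypergraphs offer no simple substitute for Hall's theorem or P\'osa rotations, and the problem stood for nearly thirty years before Johansson, Kahn and Vu \cite{JKV} showed that $O(n\log n)$ edges suffice w.h.p. Their bound was later recovered by the method of spread measures \cite{ALWZ,FKNP,PP}. Kahn \cite{K1,K2} obtained the exact answer: w.h.p.\ the first perfect matching appears at step $\tau_1$. For packings, Ferber and Vu \cite{FV} showed that almost all edges can be covered by disjoint perfect matchings once the degrees exceed a suitable power of $\log n$.

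In a controlled random process, an algorithm makes an irrevocable decision about each edge before seeing the next one; see \cite{KLS,LSV} for examples involving Hamiltonicity. Briggs, Frieze, Krivelevich, Loh and Sudakov \cite{BFKLS} proved that, for fixed $\s$, the random graph process can be $\s$-colored online so that all colors are Hamiltonian when the minimum degree reaches $2\s$. Thus the packing theorem of Bollob\'as and Frieze \cite{BF} holds online without any delay. Anastos and Briggs \cite{AB} proved the directed analogue.

The paper \cite{BFKLS} ends by proposing online versions of other theorems on random structures. We treat Shamir's problem and allow $\s$ to grow, in order to find where the lack of foresight begins to cause a delay. Put
$$\kappa=\frac{k-2}{k-1}.$$

\begin{thm}\label{upper}
Fix $k\ge3$ and $A,\e>0$, and let $1\le\s\le(\log n)^A$. There is an online $\s$-coloring of the random $k$-graph process such that w.h.p.\ every color contains a perfect matching by step
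$$\max\Big\{\tau_\s,\ (\s+\s^{\kappa+\e})\frac nk\Big\}.$$
\end{thm}

The first term is clearly necessary. So is the second, apart from the $\e$.

\begin{thm}\label{lower}
For $k\ge3$ there is $C$ such that if $1\le\s\le n^{k-1}/C$, then under any online $\s$-coloring, w.h.p.\ some color has an isolated vertex at step $\lfloor(\s+\s^\kappa/C)n/k\rfloor$.
\end{thm}

\begin{cor}\label{cor}
Consider the task of coloring online so that each of $\s$ colors contains a perfect matching at step $\tau_\s$.
\begin{enumerate}[(a)]
\item If $k=3$, it can be done w.h.p.\ for $\s\le(\log n)^A$, for every fixed $A$.
\item If $k\ge4$, it can be done w.h.p.\ for $\s\le(\log n)^A$, for every fixed $A<\frac{k-1}{k-3}$.
\item If $k\ge4$, every algorithm fails w.h.p.\ for $C(\log n)^{\frac{k-1}{k-3}}\le\s\le n^{k-1}/C$, where $C=C(k)$.
\end{enumerate}
\end{cor}

The case $\s=1$ is Kahn's theorem, which we do not use. In its place we prove that a sparse $k$-graph of minimum degree $(\log n)^a$ gains a perfect matching when about $n(\log n)^a$ random edges are added, however small $a>0$ is (Theorem \ref{match}).

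The needy, full and small vertices below are adapted from \cite{BFKLS}, as is the device of keeping some edges unexamined until the end. Our provisional coloring is related to the online nibble \cite{BGW}. Its false exits play the role of the waste vertices of Alon, Kim and Spencer \cite{AKS}, whose work also features the exponent $1/(k-1)$. Lemma \ref{frag} is the fragmentation argument of Park and Pham \cite{PP}, and Claim \ref{reservoir} uses the passage to a spread link from \cite{ALWZ}.

\section{Description of the coloring procedure}
We may assume that $\e<1/k$ and $A\ge1$. Put
$$L=\log n,\quad \omega=\log L,\quad \eta=\min\{\e/30,1/(100k)\},\quad Y=L^\eta,\quad D=\lceil Y^{1/4}\rceil .$$

\begin{notn}
A quantity is \emph{negligible} if it is at most $\exp(-L^{\Omega(1)})$. A set of vertices, or of $k$-sets, is negligible if its size divided by $n$, respectively $n^k$, is negligible. Multiplication by $L^{O(1)}$ preserves negligibility. By Markov's inequality, a set of negligible expected size is negligible except with negligible probability. We use both facts without comment.
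\end{notn}

We work in continuous time. Each $k$-set arrives at rate $1/\Delta$, where $\Delta=\binom{n-1}{k-1}$, so that each vertex receives edges at rate one. The algorithm can generate the arrival times itself, and w.h.p.\ no $k$-set is repeated in the period that concerns us (Lemma \ref{sparse}). Let $H_t$ be the hypergraph at time $t$, and let $\tau$ be the time at which its minimum degree reaches $\s$. Define $d_0$ by $\P(\Po(d_0)<\s)=\omega/n$, and put
$$d=\max\{d_0,\ \s+\tfrac12\s^{\kappa+\e}\}.$$
Our aim is to finish by time $\max\{\tau,d\}$.

\subsection{Coloring Algorithm COL1}
This algorithm is used when $\s\le L/Y$. A vertex is \emph{needy} if it misses a color, and \emph{full} if it has at least $D$ edges of every color. An arriving edge $e$ is colored as follows.
\begin{enumerate}[Step 1]
\item If $e$ has a needy vertex, choose one with the fewest colors and give $e$ a color that it misses.
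\item Otherwise, if $e$ has a non-full vertex, choose one at random and give $e$ a color in which that vertex has fewer than $D$ edges.
\item Otherwise give $e$ a uniformly random color.
\end{enumerate}

\subsection{The provisional coloring PROV}
When $\s>L/Y$ we must be more economical. A process PROV builds a nearly perfect matching in most colors, and sprinkles further edges on the uncovered vertices. Algorithm COL2 will overrule it near a negligible set of vertices, but PROV runs as if this never happened. Put
$$\beta=1-\s/d,\quad \lambda=\log(d/\s),\quad g=\beta\s,\quad f=\lceil g/Y^2\rceil,\quad B=\lceil L/Y^4\rceil,\quad w_x=(Y^7/x)^{1/(k-1)}.$$

PROV follows a deterministic schedule, in which a parameter $x=x(t)$ decreases from $\s/2$ to $f/8$. For a color $c\in[\s]$ let $c^*=\min\{c,\s/2\}$.
\begin{itemize}
\item Color $c$ is \emph{active} while $x\le c^*$ and $(x/c^*)^Y>w_c$. We then put $u_c=(x/c^*)^Y$, $\xi_c=w_c/u_c$ and $a_c=h/u_c^{k-1}$.
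\item A color $c>f$ is \emph{sprinkling} while $c/8\le x\le c/4$. We then put $u_c=w_c(1+\log(1/w_c))$ and $a_c=1/Y$.
\end{itemize}
Here $h$ and the motion of $x$ are defined by
$$\psi=\sum_{c\text{ sprinkling}}a_cu_c^k,\qquad h=\frac{1-\psi}{\sum_{c\text{ active}}u_c},\qquad x'=-\frac{hx}Y .$$
A color is \emph{open} if it is active or sprinkling. Thus $u_c'=-hu_c$ for active $c$, and
\begin{equation}\label{one}
\sum_{c\text{ open}}a_cu_c^k=1 .
\end{equation}
Each open color has a set $S_c$, which equals $[n]$ when $c$ becomes active. For a $k$-set $e$ let $\Lambda(e)=\sum_{c\text{ open}}a_c\one_{e\subseteq S_c}$.
\begin{enumerate}[(P1)]
\item An arriving edge $e$ is \emph{offered} to at most one color. Each open $c$ with $e\subseteq S_c$ is chosen with probability $a_c(2-\Lambda(e))_+$. This is possible since $\Lambda(2-\Lambda)_+\le1$.
\item An edge offered to a sprinkling color $c$ becomes a \emph{sprinkled} edge of color $c$. It is declared \emph{hidden} with probability $1/2$.
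\item Let $c$ be active. Call $v\in S_c$ \emph{balanced} for $c$ if edges at $v$ are currently offered to $c$ at rate $(1\pm\xi_c/4)h$. An edge offered to $c$ whose vertices are all balanced is accepted with probability $1-\xi_c/2$. It then becomes a \emph{base} edge of color $c$, and its vertices exit $S_c$. Let $h_{v,c}\le h$ be the resulting exit rate of $v$.
\item In addition, $v$ makes a \emph{false exit} from $S_c$ at rate $h-h_{v,c}$. Using independent coins we \emph{flag} exits so that flagged exits of $v$ have rate exactly $\xi_ch$, and so that every false exit is flagged whenever $h-h_{v,c}\le\xi_ch$. When $c$ stops being active, the vertices with flagged exits are put back into $S_c$, which is then fixed.
\item After $x$ reaches $f/8$ there is a \emph{final window} of length $fY$, in which every edge is sprinkled. With probability $1/3$ each, it gets a random color from $[f]$ and is not hidden, a random color from $[f]$ and is hidden, or a random color from $[\s]$ and is hidden.
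\end{enumerate}
Other edges are colored arbitrarily. An edge that is not hidden is \emph{visible}. The base edges of each color form a matching. For $c>f$ let $W_c$ be the set that this matching finally leaves uncovered. For $c\le f$ we will not use the base edges, and we put $W_c=[n]$.

At a time before the final window, call $v$ \emph{poor} if $h_{v,c}<(1-\xi_c)h$ for some active $c$ with $v\in S_c$, or if $v$ receives base edges at total rate less than $1-Y^7w_x$.

\subsection{Coloring Algorithm COL2}
Let $t_1=\s/(20k)$ and $r_j=\max\{f,\s/Y^j\}$, and let $J=O(1)$ be least with $r_J=f$. For $1\le j\le J$, \emph{level} $j$ consists of the colors in $(r_j,r_{j-1}]$. These colors are \emph{sealed} when $x=r_j/8$. The colors in $[f]$ are sealed at the end of the final window.

The algorithm promotes some vertices and builds a set $P_c$ of \emph{priority} edges in each color. The following terms refer to objects created in the steps below.

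\begin{defn}
The \emph{marked} vertices are the promoted vertices, the helpers, the leaves, and the vertices of priority, spare and leaf edges. Before $t_1$, a vertex is \emph{blocked} if it lies in at least $2t_1$ overflow edges. From $t_1$ on, it is blocked if it is within distance two of a marked vertex, using the visible edges so far. An arriving edge $e\ni v$ is \emph{clean for $v$} if no vertex of $e\sm\{v\}$ is blocked.

A base edge of color $c>f$ is \emph{live} if it was not taken in Step 4 and it meets no edge of $P_c$. A vertex is \emph{served} in color $c$ if it lies in an edge of $P_c$, in a live base edge of color $c$, or in the core $C_c$, or if it is a helper for $c$. A promoted vertex \emph{needs} the colors in which it is not served.
\end{defn}

COL2 follows PROV, with these exceptions.
\begin{enumerate}[Step 1]
\item Before $t_1$, a non-base edge with no blocked vertex becomes an \emph{overflow} edge. It gets a color in $(\s/8,\s/4]$ different from those of the overflow edges it meets. Fewer than $\s/10$ colors are excluded.
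\item At time $t_1$, call $v$ \emph{tight} if it has fewer than $(1-\beta/2)t_1$ base edges or has been poor for total time at least one. Promote the tight vertices, and make their overflow edges priority edges. From then on, promote any vertex whose total poor time reaches one.
\item When $c$ is sealed, let its \emph{core} $C_c$ be the largest set of unmarked vertices of $W_c$ on which the visible sprinkled edges of color $c$ induce minimum degree at least $D$. After finding the cores of all colors being sealed, promote every vertex that is not served in one of these colors.
\item Suppose that an edge $e$ arriving after $t_1$ is clean for a marked vertex $v$. In the first of the following cases that applies, if any, $e$ is \emph{taken}: it gets color $c$ and is visible.
\begin{enumerate}[(a)]
\item $v$ is a helper for $c$ with fewer than $B$ spare edges. Then $e$ becomes a \emph{spare} edge of $v$. The vertices outside $e$ of the live base edges of color $c$ that meet $e$ become its \emph{leaves}.
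\item $v$ is a leaf in color $c$ without a leaf edge, and $e\sm\{v\}\subseteq C_c$. Then $e$ becomes its \emph{leaf edge}.
\item $v$ is promoted and $c$ is the largest color it needs. Then $e$ joins $P_c$. If $c$ is already sealed, the vertices outside $e$ of the base edges that thereby cease to be live become \emph{helpers} for $c$.
\end{enumerate}
\end{enumerate}
In words, a promoted vertex spends just one edge on each missing color. The cost of fitting that edge into a matching is passed to the helpers and leaves.

\section{Structural properties}
\begin{lem}\label{times}
We have $\s<d=O(\s+L)$, and w.h.p.\ $d_0\le\tau\le2d$. Moreover
\begin{equation}\label{tail}
e^{\lambda\s-\beta d}\le3d\omega/n\qquad\text{and}\qquad\beta^2d\ge L/2,
\end{equation}
and the same holds with $d_0$ in place of $d$. If $\s\le L/Y$ then $d=d_0\sim L$. If $\s>L/Y$ then
\begin{equation}\label{par}
g\ge Y^{12}\s^\kappa,\qquad \beta g=\Omega(L/Y),\qquad \beta f=\Omega(L/Y^3),\qquad B=o(f).
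\end{equation}
\end{lem}
\begin{proof}
The estimates on $d$ are standard Poisson tail bounds. At time $d_0$ the expected number of vertices of degree below $\s$ is $\omega$. For two vertices these events are correlated by a factor at most $e^{O(d/n)}$, so Chebyshev's inequality gives $\tau\ge d_0$ w.h.p. Also $\P(\Po(2d)<\s)\le(\omega/n)^2$.

Stirling's formula gives $\omega/n\ge\P(\Po(d)=\s-1)\ge e^{\lambda\s-\beta d}/(3d)$. As $\lambda\ge\beta$, it follows that $\beta^2d=\beta d-\beta\s\ge L/2$. Finally, let $\s>L/Y$. Then $g\ge\frac12\min\{d-\s,\s\}\ge\s^{\kappa+\e}/4$ and $\beta g=\beta^2\s\ge L\s/(2d)$, which give \eqref{par}.
\end{proof}

\begin{defn}
A $k$-graph is \emph{sparse} if any $m\le ne^{-\omega^3}$ of its edges span at least $(k-1-1/\omega)m$ vertices.
\end{defn}
A sparse $k$-graph has no repeated edges. It also satisfies
\begin{equation}\label{two}
\text{if $X$ is negligible, then at most $2|X|$ edges have two or more vertices in $X$,}
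\end{equation}
because $m=2|X|+1$ such edges would span at most $|X|+(k-2)m$ vertices. In particular, two vertices lie in at most four common edges.

\begin{lem}\label{sparse}
W.h.p.\ $H_{2d}$ is sparse and has maximum degree $O(d)$.
\end{lem}
\begin{proof}
The degree bound follows from the Chernoff bound. With $v=\lfloor(k-1-1/\omega)m\rfloor$, the expected number of offending sets of $m$ edges is at most
$$\binom nv\frac1{m!}\left(\binom vk\frac{2d}\Delta\right)^m\le\left(O(d)\,(m/n)^{1/\omega}\right)^m\le\left(O(d)e^{-\omega^2}\right)^m.$$
These bounds sum to $o(1)$.
\end{proof}

Both algorithms will be shown to produce the hypotheses of the next theorem, which is proved in Section \ref{exch}.

\begin{thm}\label{match}
Fix $0<a\le1$ and $C_0>0$. Let $U\subseteq[n]$ have size $N\ge nL^{-C_0}$ divisible by $k$, and let $G$ be a $k$-graph on $U$ of minimum degree at least $L^a$. Let $R$ contain independently $\Po(\mu_e)$ copies of each $k$-set $e\subseteq U$, where
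\begin{enumerate}[(i)]
\item $\mu_e\ge L^aN^{1-k}$ for all $e$ outside a negligible family of exceptional $k$-sets;
\item $\mu_e\ge L^{-C_0}N^{1-k}$ for all $e$ disjoint from a negligible set $Z$.
\end{enumerate}
Then the probability that $G\cup R$ is sparse and has no perfect matching is $o(L^{-A})$.
\end{thm}

\section{Analysis of COL1 and COL2}
\subsection{Few colors}
Suppose that $\s\le L/Y$. Let $X_v(t)$ be the number of colors at $v$, and put $\Phi(t)=n^{-1}\sum_{v\text{ needy}}e^{-X_v(t)}$. By Step 1, an edge reduces this sum by at least half of the largest term among its vertices, and so by at least $1/(2k)$ of their total. Hence $e^{t/2k}\Phi(t)$ is a supermartingale, and w.h.p.
\begin{equation}\label{Phi}
\Phi(t)\le\omega e^{-t/2k}\quad\text{for all }t.
\end{equation}

\begin{lem}\label{needy}
W.h.p.\ no vertex is needy at time $\tau$.
\end{lem}
\begin{proof}
If \eqref{Phi} ever fails, let $X_v$ count every edge at $v$ from then on. While $X_v=i<\s$, it grows at a rate between $1-\zeta(t,i)$ and $1$, where $\zeta(t,0)=0$ and $\zeta(t,i)=\min\{1,k\omega e^{i-t/2k}\}$ for $i\ge1$. Indeed, an edge at $v$ brings a new color unless it contains another vertex with at most $i$ colors. Integrating over the jump times gives, for $j<\s$,
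$$\P(X_v(d)=j)\le\P(\Po(d)=j)\ \E\exp\int_0^d\zeta(t,i(t))\,dt,$$
where $s_1<\dots<s_j$ are $j$ uniform points of $[0,d]$ and $i(t)$ counts those in $[0,t]$.

Let $z=\frac12\log Y$. Let $I$ be the largest $i$ with $s_i\le zi$, or $0$ if there is none. If $t>zI$ and $i(t)\ge1$, then $t>z\,i(t)\ge z$. So the integral is at most $zI+\int_z^\infty k\omega e^{-t/4k}dt=zI+L^{-\Omega(1)}$. Also $\P(I=i)\le\binom ji(zi/d)^i\le(6z/Y)^i$ for $i\ge1$. The expectation is therefore $1+L^{-\Omega(1)}$.

Since $X_v\le\deg v$, subtraction shows that at time $d$,
$$\P(X_v\le j<\deg v)\le L^{-\Omega(1)}\,\P(\Po(d)\le j).$$
The right side grows geometrically for $j<\s$, so its sum over these $j$ is $o(1/n)$. Thus w.h.p.\ every vertex that is needy at time $d$ has $X_v=\deg v$. There are w.h.p.\ at most $\omega^2$ such vertices, and no edge arriving in $(d,2d]$ contains two of them. Each therefore gains a color from every further edge until it has them all.
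\end{proof}

\begin{lem}\label{col1}
W.h.p.\ every color of COL1 has a perfect matching at time $\tau$.
\end{lem}
\begin{proof}
Let $t_0=L/\sqrt Y$, so that $\s D=o(t_0)$. By \eqref{Phi}, the needy set is negligible from time $t_0/2$ on. For a vertex that is neither needy nor full, Step 2 then increases $\sum_c\min\{D,\deg_cv\}$ at rate at least $1/(2k)$. So w.h.p.\ the set $Z$ of vertices that are not full at time $t_0$ is negligible. Condition on a history up to $t_0$ in which this holds and the maximum degree is $O(d)$.

For $v\in Z$, count the edges arriving in $(t_0,d]$ that meet $Z$ only in $v$. These counts are independent Poisson variables of mean $(1-o(1))L$. Call $v$ \emph{small} if its count is less than $\s D$, which has probability $n^{-1+o(1)}$. All other vertices are full at time $d$. The expected number of paths of length at most four in $H_{2d}$ is $n^{1+o(1)}$, and conditioning on a path only increases the counts. So w.h.p.\ no two small vertices are within distance four.

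Fix a color $c$, and take the first edge of color $c$ at each small vertex. These edges are disjoint, and by Lemma \ref{needy} they arrive by time $\tau$. Let $U$ be the set they leave uncovered. Expose the whole process except for the edges that arrive in $(t_0,d]$ and avoid $Z$. Those edges get uniform colors and affect no other decision.

A vertex of $U$ has neighbors in at most one of the chosen edges. Hence the exposed edges of color $c$ in $H_d[U]$ have minimum degree at least $D-4k$. The unexposed ones have $\mu_e=(d-t_0)/(\s\Delta)$ for every $e$ avoiding $Z$. Apply Theorem \ref{match} with $a=\eta/5$, and take a union bound over $c$.
\end{proof}

\subsection{The provisional coloring}
From now until the end of this section, $\s>L/Y$. We first check the schedule. Write $w=w_x$. By \eqref{par}, $Y^8w=o(1)$. An active color has $c^*\sim x$, so $x\le c\le3x$ and $w/2\le w_c\le w$. In particular, a color stops being active before it starts sprinkling. The sum of $u_c$ over active colors is $\Omega(x/Y)$, and is $\Theta(x/Y)$ when $x\le\s/4$. Hence
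\begin{equation}\label{sched}
\psi=O(\omega^kY^6w),\qquad h=O(Y/x),\qquad a_c=O(\xi_cY^{-6})\ \text{ for active }c,
\end{equation}
and $|x'|=\Theta(1)$ when $x\le\s/4$. So each $c>f$ sprinkles for time $\Theta(c)$.

The active $u_c$ decrease at total rate $1-\psi$, and $\psi=0$ while $x>\s/4$. So $x$ reaches $\s/4$ at a time in $(t_1,\s)$. By \eqref{par},
\begin{equation}\label{waste}
\int Y^7w_x\,dt=O(Y^{10.5}\s^\kappa)\le g/Y .
\end{equation}
Thus each value $x$ is reached by time $\s-x+1+g/Y\le d-x$, and the final window ends before $d$.

\begin{lem}\label{prov}
W.h.p.\ the following hold.
\begin{enumerate}[(a)]
\item The set of vertices promoted in Step 2 of COL2, at $t_1$ or later, is negligible.
\item $|W_c|\ge w_cn/2$ for all $c>f$.
\item Given the history of the sets $S_c$, the sprinkled edges of PROV form a Poisson process. For each color $c$ and all but a negligible family of $k$-sets $e\subseteq W_c$, the visible and the hidden copies of $e$ in color $c$ each have mean $\Omega(Y|W_c|^{1-k})$.
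\end{enumerate}
\end{lem}
\begin{proof}
Whatever the history, a vertex of an active $S_c$ makes flagged and unflagged exits at the deterministic rates $\xi_ch$ and $(1-\xi_c)h$. Fix at most $2k$ vertices. Simultaneous exits among them come only from edges containing two of them, and these have total rate $O(1/n)$. So, with failure probability $O(\s/n)$, their histories can be coupled with an \emph{independent model} in which all pairs $(v,c)$ evolve independently at these rates. In that model $\P(v\in S_c)=u_c$ for every open $c$. For sprinkling colors this is because a flagged exit has probability $\int u_c\xi_ch\,dt=w_c\log(1/w_c)$.

Fix $v$ and a time $t$. We show that $v$ is poor with negligible probability. First work in the independent model, and consider
$$\Lambda_v=\sum_{c\text{ open}}a_cu_c^{k-1}\one_{v\in S_c},\qquad \Lambda_v'=\sum_{c\text{ active}}(1-\xi_c)h\one_{v\in S_c}.$$
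Their means are $1$ and $1-\psi-O(Yw)$. Every term is $O(\omega^kY^6/x)\le w^2/\sqrt Y$, where we use $k\ge3$. By the Chernoff bound, both sums are within $w/100$ of their means except with negligible probability.

Fix such a state of $v$, with $v\in S_c$ for an active $c$. Let $e\ni v$, and condition on $e\subseteq S_c$. Then $\Lambda(e)$ is a sum of independent terms of size at most $1/Y$, and its mean is within $a_c$ of $\Lambda_v$. So $\E(\Lambda(e)-2)_+$ is negligible, and \eqref{sched} gives $\E(2-\Lambda(e))_+=1\pm\xi_c/8$. Given only the state of $v$, the probability of offering $e$ to $c$ thus has mean $(1\pm\xi_c/8)h$.

In PROV, the rate of offers at $v$ is the average of this probability over all $e\ni v$. Its mean square deviation from the conditional mean just computed is $O(\s/n)$, as we see by expanding the square and applying the coupling to pairs of $k$-sets. Hence $v$ is unbalanced with negligible probability. Edges containing other unbalanced vertices then account for a negligible rate. So, except with negligible probability, $h_{v,c}\ge(1-\xi_c)h$ for all active $c$ with $v\in S_c$, and these rates sum to at least $\Lambda'_v\ge1-Y^7w$. That is, $v$ is not poor.

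It follows that the expected total time for which $v$ is poor is negligible. If this time is less than one, then by \eqref{waste} the integrated rate of base edges at $v$ up to $t_1$ is $t_1-o(g)$. The probability that this holds and $v$ is tight is at most $e^{-\Omega(g^2/\s)}=e^{-\Omega(\beta g)}$. This proves (a).

The set $W_c$ contains all vertices that never exit $S_c$, so (b) follows from the coupling and Chebyshev's inequality.

Sprinkled edges do not affect the sets $S_c$, which gives the first assertion of (c). The second is immediate for $c\le f$, so let $c>f$. A vertex makes an unflagged false exit only while it is poor. Hence $W_c\sm S_c$ is negligible when $c$ is sprinkling. By \eqref{one}, the coupling and the Chernoff bound, $\P(\Lambda(e)>3/2)$ is negligible for each $e$ and $t$. So all but a negligible family of $k$-sets have $\Lambda(e)\le3/2$ for half of the sprinkling period. For those inside $S_c$, both means are $\Omega(c/(Y\Delta))=\Omega(Y^6(w_cn)^{1-k})$. Now use (b).
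\end{proof}

\subsection{Promoted vertices}
We begin with some consequences of blocking. An edge is clean for at most one marked vertex, so Step 4 is unambiguous, and each $P_c$ is a matching. A new helper or leaf is adjacent to an unblocked vertex, so it was unmarked. Thus a vertex becomes a helper or leaf at most once, and never after promotion.

A live base edge can cease to be live only when a priority edge meets it at an unblocked vertex. So live base edges at marked vertices stay live, and a promoted vertex never acquires a new need. Also, at most one base edge at any vertex $v$ ever ceases to be live, since afterwards $v$ and all its neighbors are blocked. Finally, a vertex served in a sealed color stays served in it.

\begin{lem}\label{blocked}
There is a negligible $\delta$ such that w.h.p.\ at most $\delta n/k$ vertices are blocked at any time up to $2d$, and $|W_c\sm C_c|\le\delta n$ for every $c$.
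\end{lem}
\begin{proof}
A vertex blocked before $t_1$ has degree at least $2t_1$ in $H_{t_1}$, which has negligible probability. Later, each promoted vertex is responsible for at most $\s$ priority edges, and hence for $L^{O(1)}$ marked and blocked vertices. There are only $J+1=O(1)$ sealing times. By Lemma \ref{prov}(a), it therefore suffices to show that if the marked set is negligible just before $c$ is sealed, then $W_c\sm C_c$ and the set promoted because of $c$ are negligible.

A vertex promoted because of $c$ lies in $W_c\sm C_c$ or in a base edge that is not live. In the latter case it is within distance one of a marked vertex. Let $X_0$ consist of the vertices of $W_c$ that are marked or lie in fewer than $2D$ of the visible sprinkled edges of color $c$ that PROV places inside $W_c$. This set is negligible by Lemma \ref{prov}(c) and the Chernoff bound. No edge avoiding the marked vertices has been taken.

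Starting from $X=X_0$, repeatedly add to $X$ a vertex of $W_c\sm X$ with fewer than $D$ such edges inside $W_c\sm X$. Each added vertex has at least $D$ edges containing an earlier member of $X$. By \eqref{two}, the process stops with $|X|\le2|X_0|$. Then $C_c\supseteq W_c\sm X$.
\end{proof}

If the bound on blocked vertices ever fails, we let all the counts below increase with every edge at the relevant vertex from then on. W.h.p.\ this changes nothing. The number $N_v(t)$ of edges that have been clean for $v$ then grows at rate at least $1-\delta$.

We measure progress by a count $K_v(t)$, defined for $t\ge t_1$. Say that $v$ has \emph{type} 1 if it is tight and has fewer than $2t_1$ overflow edges, type 2 if it is any other tight vertex, and type 3 if it is not tight. In these three cases let $K_v(t_1)$ be, respectively, $N_v(t_1)$, the number of overflow edges at $v$, and the number of base edges at $v$. Afterwards $K_v$ counts the edges that are clean for $v$. The exception is that while $v$ is unpromoted and the final window has not ended, it counts only clean base edges. Put $\ell_v=0$ for type 1, and $\ell_v=f+B+1$ otherwise.

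\begin{claim}\label{count}
If $v$ needs a color at time $t$, then $K_v(t)<\s+\ell_v$. If it needs a color of level $j$, then $K_v(t)\le\s-r_j/8+1+\ell_v$.
\end{claim}
\begin{proof}
Among the counted edges, discard the at most $f$ base edges with colors in $[f]$ that arrived before promotion. Discard also the at most $B$ edges that $v$ took as a helper or leaf, and the at most one base edge that ceased to be live.

We claim that the others account for distinct colors in which $v$ is served. Before $t_1$, the base and overflow edges are properly colored, since base edges then have colors above $\s/4$. For type 1, every edge clean for $v$ in this period is one of these. A clean base edge of color $c>f$ that is not taken is live on arrival, unless $v$ already lies in an edge of $P_c$. After promotion, each remaining clean edge supplies a needed color. This proves the first bound.

If $v$ needs a color of level $j$, it was promoted no later than the sealing of that level. The base and overflow edges before that time have colors at least $r_j/8$. So do the priority edges that $v$ has taken, because it takes the largest color first.
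\end{proof}

\begin{claim}\label{mart}
For $t_1\le t\le d$ and any $m$,
\begin{align*}
\P(v\text{ has type 1 and }K_v(t)\le m)&\le2e^{\lambda m-\beta t},\\
\P(v\text{ has type 2 or 3 and }K_v(t)\le m+\ell_v)&\le e^{\lambda m-\beta t-\Omega(\lambda g)}.
\end{align*}
These bounds remain true if, at a stopping time, $K_v$ switches to counting the clean edges of another vertex chosen at that time.
\end{claim}
\begin{proof}
If a count $K$ has rate $\rho(s)$, then $\exp(-\theta K(t)+(1-e^{-\theta})\int^t\rho)$ is a martingale. Note that $1-e^{-\lambda}=\beta$. The first bound follows by taking $\theta=\lambda$, since $K_v=N_v$ for type 1.

For the second, \eqref{waste} shows that the integrated rate of $K_v$ over $[t_1,t]$ falls short of $t-t_1$ by at most $g/Y+1+fY+\delta d=o(g)$. Also $\ell_v=o(g)$ and $\beta\le\lambda$. So it is enough to prove that
$$\E\big[e^{-\lambda K_v(t_1)+\beta t_1}\one_{\text{type 2 or 3}}\big]\le e^{-\Omega(\lambda g)}.$$
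Type 2 contributes at most $e^{-\lambda t_1}$. For type 3, put $y=1-\beta/2=e^{-\theta}$. Then $K_v(t_1)\ge yt_1$, and the integrated rate of base edges is at least $t_1-o(g)$. So the contribution is at most
$$\exp\big(\beta t_1-(\lambda-\theta)yt_1-(1-y)(t_1-o(g))\big)=\exp\Big(-t_1\int_{1-\beta}^y\log\frac z{1-\beta}\,dz+o(\beta g)\Big).$$
By concavity, the integrand is at least $\lambda/4$ on the upper half of the interval. The integral is therefore at least $\beta\lambda/16$, and $\beta t_1=g/(20k)$. Switching to another vertex preserves the lower bounds on the rate.
\end{proof}

\begin{lem}\label{finish}
W.h.p.\ no vertex needs a color at time $\max\{\tau,d\}$, and by time $d$ every helper has a spare edge all of whose leaves have leaf edges.
\end{lem}
\begin{proof}
By Claims \ref{count} and \ref{mart} and \eqref{tail}, the probability that $v$ has type 2 or 3 and needs a color at time $d$ is at most $(3d\omega/n)e^{-\Omega(\lambda g)}=o(1/n)$.

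For type 1, split the arrivals at $v$ into independent Poisson processes of rates $1-\delta$ and $\delta$, so that all edges of the first are clean. The probability that $N_v(d)<\s$ and that some edge at $v$ before $2d$ is not clean is at most
$$\P\big(\Po((1-\delta)d)<\s\big)\cdot2\delta d\le e^{\delta d}\,\frac\omega n\cdot2\delta d=o(1/n).$$
So w.h.p.\ $N_v(\max\{\tau,d\})\ge\s$ for every $v$, and Claim \ref{count} gives the first assertion.

Next let $c$ be in level $j$ and put $d_j=d-r_j/20$. Color $c$ is sealed before $d_j$. Fix $v$ and $i\le k^2$. Follow $K_v$ until $v$ takes a priority edge of color $c$ that creates an $i$th helper, and then count the clean edges of that helper. Suppose that at time $d_j$ either $v$ needs $c$, or this helper exists and has fewer than $B$ spare edges. By Claim \ref{count} and $B=o(f)$, the count is then at most $\s-r_j/10+\ell_v$. By Claim \ref{mart}, \eqref{tail} and \eqref{par}, this has probability at most
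$$3e^{\lambda\s-\beta d}e^{-\lambda r_j/20}=o(1/(n\s)).$$
So w.h.p.\ all helpers for all such $c$ have been created, and have their $B$ spare edges, by time $d_j$.

Condition on the history up to $d_j$ and fix a helper. If it fails, we can choose one leaf of each of its spare edges so that none of these $B$ leaves has a leaf edge at time $d$. There are at most $k^{2B}$ choices. As long as the conclusions of Lemmas \ref{prov} and \ref{blocked} hold, each waiting leaf finds a leaf edge at rate $\Omega(w_c^{k-1})=\Omega(Y^6/r_j)$. So the probability that these conclusions hold and the helper fails is at most $k^{2B}e^{-\Omega(BY^6)}=o(1/n)$.
\end{proof}

\begin{lem}\label{col2}
W.h.p.\ every color of COL2 has a perfect matching at time $\max\{\tau,d\}$.
\end{lem}
\begin{proof}
Fix $c$. Start with $P_c$ and the live base edges of color $c$. For each helper for $c$, add the spare edge given by Lemma \ref{finish}, delete the base edges that it meets, and add the leaf edges of its leaves. Apart from the vertex taking it, each taken edge avoided everything marked before it. So the result is a matching. It covers $[n]\sm C_c$, and we let $U\subseteq C_c$ be the uncovered set. Then $k$ divides $|U|$, and $W_c\sm U$ is negligible.

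The vertices of $C_c\sm U$ lie in edges taken after $c$ was sealed, and were unblocked when those edges arrived. Hence, in the visible sprinkled edges of color $c$, a vertex of $U$ has neighbors of this kind in at most one taken edge. These sprinkled edges therefore induce a $k$-graph $G$ on $U$ of minimum degree at least $D-4k$.

Now expose everything up to time $2d$, except for the hidden edges that were not taken. No decision depends on these edges, so conditionally they form a Poisson process. On $k$-sets that avoid the final marked set $Z$, it has the same intensity as in PROV. Lemma \ref{prov}(c) gives condition (i) of Theorem \ref{match} with $a=\eta/5$. The final window gives $\mu_e\ge1/(\s\Delta)$ for every $e$ avoiding $Z$, which is condition (ii). Apply Theorem \ref{match}, and take a union bound over $c$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{upper}:} By Lemmas \ref{col1} and \ref{col2}, w.h.p.\ we finish by time $\max\{\tau,d\}$. If $d=d_0$, this time is w.h.p.\ $\tau$. Otherwise $H_d$ has w.h.p.\ at most $(\s+\s^{\kappa+\e})n/k$ edges. \qed

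\section{Exchanges}\label{exch}
We now prove Theorem \ref{match}. We first find a reservoir in which we have a wide choice of the set to leave uncovered. We then use trees of exchanges to connect each remaining uncovered vertex to the reservoir in many ways. A few random edges will complete one of these many choices.

\begin{lem}\label{frag}
Let $\mathbf F$ be a random subset of a finite set, with $|\mathbf F|\le\ell$ and $\P(T\subseteq\mathbf F)\le\prod_{x\in T}\theta_x$ for all $T$. Let $\rho\ge8$ and $I\in\mathbb N$. Let $R$ contain each $x$ independently with probability at least $I\rho\theta_x$. Then, with probability at least $1-(6/\rho)2^{-\lfloor\ell/2^{I+1}\rfloor}$, some $F$ in the support of $\mathbf F$ has $|F\sm R|\le\ell/2^I$.
\end{lem}
\begin{proof}
We follow \cite{PP}. Let $\mathcal F$ be a family of sets of size at most $j$, and let $X$ contain each $x$ independently with probability $\rho\theta_x$. For $F\in\mathcal F$ choose a \emph{fragment} $T\subseteq F$, namely a smallest set $F'\sm X$ with $F'\in\mathcal F$ and $F'\subseteq F\cup X$. By minimality, $T$ lies in every member of $\mathcal F$ contained in $X\cup T$. So each value of $X\cup T$ arises from at most $2^j$ pairs $(X,T)$. Since $\P(X=X_0)\prod_{x\in T}\rho\theta_x\le\P(X=X_0\cup T)$, we get
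$$\E\sum_T\prod_{x\in T}\rho\theta_x\le2^j,$$
where the sum is over distinct fragments. The probability that an independent $\mathbf F$ contains a fragment larger than $j/2$ is thus at most $2^j\rho^{-\lfloor j/2\rfloor-1}$.

We may assume that $R$ contains $I$ independent copies of $X$. Start with the support of $\mathbf F$, and for each copy in turn replace the family by its fragments of size at most $j/2$. Here $j=\ell,\lfloor\ell/2\rfloor,\ldots$, and no failure is possible once $j=0$. Summing the bounds shows that, with the stated probability, $\mathbf F$ contains a member of the last family. That family is then nonempty, as required.
\end{proof}

A uniformly random partition of an $m$-set into $k$-sets contains $j$ given parts with probability at most $(O(m^{1-k}))^j$. This follows from $m!/(m-i)!\ge(m/e)^i$.

We may assume that $G$ is sparse. Enlarge $Z$, keeping it negligible, so that every other vertex lies in a negligible proportion of exceptional $k$-sets. Let $b=\lfloor L^{a/4k}\rfloor$ and choose $3b$ edges of $G$ at each vertex. Join two vertices if, for some $v$, both lie in the union of the edges chosen at $v$. This graph has $O(b^2N)$ edges. By Tur\'an's theorem it has an independent set $W\subseteq U\sm Z$ with $\Omega(N/b^2)\le|W|\le N/2$. Every vertex then has at least $3b-4$ edges of $G$ whose other vertices avoid $W$.

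Split $R$ into independent halves $R_1,R_2$, and put $q=L^{-C_0-A-3}$.

\begin{claim}\label{reservoir}
Except with negligible probability, $R_1$ has the following properties. It contains a matching $M$ inside $U\sm W$ that misses only a negligible part of $U\sm W$. Also, there are $W'\subseteq W$, with $W\sm W'$ negligible, and a random set $S\subseteq W'$ of fixed size $s\ge q|W|/2$, such that $R_1[W'\sm S]$ always has a perfect matching and
\begin{equation}\label{spread}
\P(T\subseteq S)\le(2q)^{|T|}\quad\text{for all }T.
\end{equation}
\end{claim}
\begin{proof}
Add dummy edges to $R_1$ so that every $k$-set has mean at least $L^aN^{1-k}/2$. Their number is a negligible multiple of $n$, except with negligible probability. Let $X\subseteq U$ with $|X|\ge|W|/2$. Each $k$-set of $X$ is now present with probability at least $L^{a/2}|X|^{1-k}$. Discard fewer than $k$ vertices, and apply Lemma \ref{frag} to a random partition with $\rho=8$ and $I=\lfloor L^{a/4}\rfloor$. With probability $1-e^{-n^{1-o(1)}}$ we get a matching in $X$ missing at most $k+2^{-I}n$ of its vertices.

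Use this for $X=U\sm W$, and for $X=W\sm S_0$ with $|S_0|=\lfloor q|W|\rfloor$. Apply Markov's inequality and delete the dummy edges. We obtain $M$. We also obtain, for at least half of the sets $S_0$, a matching in $W\sm S_0$ missing at most $\nu n$ of its vertices, where $\nu\ge1/n$ is negligible. One missed set $Q$ is shared by a family $\mathcal S$ that contains at least an $e^{-3\nu nL}$ fraction of all the sets $S_0$.

Let $T_0$ be a maximal set that lies in at least a $(2q)^{|T_0|}$ fraction of $\mathcal S$. This fraction is at most $e^{3\nu nL}q^{|T_0|}$, so $|T_0|\le5\nu nL$. Put $W'=W\sm(Q\cup T_0)$. Let $S=S_0\sm T_0$, where $S_0$ is uniform among the members of $\mathcal S$ containing $T_0$. The maximality of $T_0$ gives \eqref{spread}.
\end{proof}

Fix such an $R_1$, and assume that $G\cup R_1$ is sparse. Let $V=U\sm W'$ and $G'=G[V]\cup M$. Note that $G[V]$ has minimum degree at least $3b-4$. Fix a constant $t$ with $b^t\ge8L^{A+5}$.

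\begin{claim}\label{closed}
There is a negligible set $X\subseteq V$ that contains $Z\cap V$, all vertices of $V$ missed by $M$, and every edge of $M$ that it meets, and that has the following property. Any $j\le4t$ edges of $G'$, none contained in $X$, cover at least $(k-1)j$ vertices outside $X$.
\end{claim}
\begin{proof}
Start with the smallest set $X_0$ satisfying the three containment requirements. While some set of edges violates the last property, add their vertices, and then add the edges of $M$ that these vertices meet. After $i$ steps we have used $m\le4t(k+1)i$ distinct edges, and they span at most $|X_0|+(k-1)m-i$ vertices. Sparseness gives $i\le|X_0|+m/\omega$. So the process stops within $2|X_0|$ steps.
\end{proof}

\begin{claim}\label{inner}
There is a matching $M_0\subseteq G[X]$ such that each vertex of $X$ missed by $M_0$ lies in at least $b$ edges of $G[V]$ that are not contained in $X$.
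\end{claim}
\begin{proof}
It suffices to cover the set $X'$ of vertices of degree at least $b$ in $G[X]$. By \eqref{two}, every nonempty subset of $X$ has a vertex that lies in at most $2k$ edges with another member of the subset. So we can order $X$ in such a way that each vertex is a non-first vertex of at most $2k$ edges of $G[X]$. Each $v\in X'$ is then first in at least $b-2k$ edges.

Say that two edges conflict if some vertex is non-first in both. Each edge has at most $2k^2$ conflicts. Haxell \cite{Hax} proved that a graph of maximum degree $m$, whose vertices are partitioned into classes of size at least $2m$, has an independent set meeting every class. So we can choose pairwise non-conflicting edges $e_v$, for $v\in X'$, with $v$ first in $e_v$. Go through $X'$ in order, and keep $e_v$ whenever $v$ is not yet covered. The kept edges are disjoint and cover $X'$.
\end{proof}

Replace the edges of $M$ inside $X$ by $M_0$. Call the uncovered vertices of $V$ \emph{roots}. They form a negligible set $\Gamma\subseteq X$.

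Grow a tree from each root $v$ as follows. Choose $b$ edges of $G[V]$ at $v$ that are not contained in $X$. Inserting one of them into the matching displaces $k-1$ edges of $M$ and frees $(k-1)^2$ vertices. At each such vertex choose $b$ edges of $G[V]$, and continue for $t$ generations.

Every edge of $G$ or $M$ added to this forest brings $k-1$ new vertices, all outside $X$. Otherwise, the first offending edge and the paths to $X$ from two of its old vertices would contradict Claim \ref{closed}. In particular the trees are disjoint.

A word $\pi\in[b]^t$ specifies an \emph{exchange} at $v$: in generation $i$, every currently free vertex inserts its $\pi_i$th edge. This covers $v$ and leaves $(k-1)^{2t}$ \emph{end vertices} uncovered. Different words have disjoint sets of end vertices, and none of these lies in $Z$. Put $r=(k-1)^{2t+1}$. For an $r$-set $T\subseteq W'$, call $(v,T)$ \emph{available} if the end vertices of some exchange at $v$ can be matched with $T$ by edges of $R_2$, each containing one end vertex.

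\begin{claim}\label{avail}
For each root $v$ we can declare all but a negligible proportion of the pairs $(v,T)$ \emph{allowed}, before exposing $R_2$, so that the following holds. With failure probability $O(1/n)$, the available pairs include a random set that contains each allowed pair independently with probability $L^{A+4}|W|^{-r}$. This set is independent of $R_2[W']$.
\end{claim}
\begin{proof}
Thin $R_2$ so that all non-exceptional edges joining an end vertex to $k-1$ vertices of $W'$ have mean $L^aN^{1-k}/2$. Each end vertex has such an edge with probability $1-o(1)$, and if so it chooses one uniformly. A word \emph{yields} $T$ if the $(k-1)$-sets chosen by its end vertices partition $T$. Different words behave independently. Each word yields all but a negligible proportion of the sets $T$ with probability at least $|W|^{-r}/2$ each. Allow $(v,T)$ if this bound holds for at least half of the words at $v$.

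Examine a quarter of the words at $v$, chosen in a uniformly random order. Whatever has happened so far, the next word yields each allowed $T$ with probability at least $|W|^{-r}/8$. After further thinning, we have independent trials with exactly these probabilities. Use only $\Po(L^{A+5})$ of the trials, which is possible with probability $1-O(n^{-2})$. The numbers of times that the allowed sets are obtained are then independent Poisson variables of mean $L^{A+5}|W|^{-r}/8$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{match}:} We define a random set $\mathbf F$ consisting of allowed pairs and $k$-subsets of $W'$. Sample $S$, and assign to each root $\lceil L\rceil$ uniformly random $r$-subsets of $S$, with all of these sets disjoint. They occupy $o(s)$ vertices. Each root $v$ selects the first of its sets $T_v$ for which $(v,T_v)$ is allowed. Partition $S\sm\bigcup_vT_v$ uniformly into $k$-sets. This is possible because $k$ divides $s+|\Gamma|$ and $r\equiv-1\pmod k$. Let $\mathbf F$ consist of the selected pairs and the parts.

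By \eqref{spread} and $s\ge q|W|/2$, any $j$ of the assigned sets take prescribed values with probability at most $(O(|W|^{-r}))^j$. So the probability that a given root has no allowed set is at most $(o(1))^L\le n^{-2}$. Condition on this happening for no root. The same estimate, together with the bound for random partitions, shows that $\mathbf F$ satisfies the hypothesis of Lemma \ref{frag} with
$$\theta_{(v,T)}=O(L|W|^{-r}),\qquad \theta_e=O(q^ks^{1-k})=O(q|W|^{1-k})=O(qL^{1/2}N^{1-k}).$$

Take $\ell=n$, $I=\lfloor\log_2n\rfloor+1$ and $\rho=L^{A+1}$. Claim \ref{avail} supplies the required probabilities for the pairs. Condition (ii) and the choice of $q$ supply them for the $k$-sets. So, with probability $1-O(L^{-A-1})$, some value of $\mathbf F$ consists entirely of available pairs and edges of $R_2$.

Perform the corresponding exchanges and add the corresponding edges of $R_2$. The resulting matching covers exactly $V\cup S$. A perfect matching of $R_1[W'\sm S]$ completes it. \qed

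\section{The lower bound}
\noindent{\bf Proof of Theorem \ref{lower}:} Let $u=(32\s)^{-1/(k-1)}$ and consider the first $m\le2\s n/k$ steps. If $C$ is large then $un\ge2k$ and $m\le\frac12\binom nk$. Call a color \emph{late} once it has at most $un$ isolated vertices. Call an edge \emph{efficient} if all its vertices were isolated in the color that it receives.

Whatever the history, the next edge lies inside the isolated set of some late color with probability at most $2\s u^k$. Since $2m\s u^k\le\s un/(8k)$, the Chernoff bound shows that w.h.p.\ at most $\s un/(4k)$ efficient edges are given to late colors.

Each color has at least $un/2$ isolated vertices when it becomes late. Efficient edges remove at most $\s un/4$ of these in total. If no color has an isolated vertex at step $m$, then at least $\s un/(4k)$ edges were therefore inefficient. Counting pairs of a vertex and a color present at it gives
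$$\s n\le km-\frac{\s un}{4k}.$$
As $\s u\ge\s^\kappa/6$, this forces $m\ge(\s+\s^\kappa/(24k))n/k$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor}:} Note that $\kappa-\frac12=\frac{k-3}{2(k-1)}$. In (a) and (b) we can thus choose $\e$ so that $\s^{\kappa+\e}=o(\sqrt{\s L})$. By \eqref{tail}, $d_0-\s\ge\sqrt{\s L/2}$. Hence $d=d_0$, and w.h.p.\ our algorithm finishes at $\tau$.

In (c) we have $\s\ge L$, and the Chernoff bound gives $\tau_\s\le(\s+O(\sqrt{\s L}))n/k$ w.h.p. If the constant in (c) is large, this is less than the number of steps in Theorem \ref{lower}. \qed

\section{Concluding remarks}
The transition comes from comparing two quantities. For $\s\ge\log n$, a typical vertex has about $\sqrt{\s\log n}$ surplus edges at the hitting time. An online algorithm must waste about $\s^\kappa$ edges per vertex, because the last few vertices missed by a color rarely span an edge.

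Some questions remain. For $k\ge4$ we have determined the critical exponent but not the order of magnitude, and we expect that Corollary \ref{cor}(c) is tight up to the constant. For $k=3$ we have $\kappa=1/2$, so the unavoidable waste is of smaller order than the surplus. This suggests that Corollary \ref{cor}(a) extends to polynomial $\s$, which our proof does not reach.

Finally, Le\'on and Liu \cite{LL} have recently treated the hitting time for a single loose Hamilton cycle. An analogue of Theorem \ref{match} for such cycles would be the main step towards packing them online.

\end{document}
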